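\documentclass[reqno,11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{A sharp threshold in the Lorch--Szego conjecture\\ on the higher differences of Bessel zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorch and Szego conjectured in 1963 that, for $|\nu|<\frac12$, the second and higher differences of the positive zeros of any Bessel function of order $\nu$ alternate in sign. Muldoon proved this for $|\nu|\ge\frac13$ in 1977. We show that there is a critical order $\nu_*\in\left(\frac14,0.255\right]$ such that the conjecture holds if and only if $|\nu|\ge\nu_*$. In particular, it is false for $J_0$: all differences of order up to $10^5$ have the predicted sign, but one of order $10^{16}$ does not. The proof rests on two-sided bounds for the Bessel phase function in a complex half-plane.
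\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Setup I: zeros and their differences}

Let $0\le\nu<\frac12$ and $\tau\in(0,1]$, and let $c_{\nu,\tau,1}<c_{\nu,\tau,2}<\dots$ be the positive zeros of
\[
J_\nu(x)\cos(\pi\tau)+Y_\nu(x)\sin(\pi\tau).
\]
Every real solution of Bessel's equation of order $\pm\nu$ is a multiple of one of these functions, so negative orders need no separate treatment. The zeros of $J_\nu$ are $j_{\nu,k}=c_{\nu,1,k}$. We write $\Delta c_k:=c_{k+1}-c_k$. The \emph{Lorch--Szego conjecture} \cite{LS} states that
\begin{equation}\label{eq:LS}
(-1)^n\Delta^n c_{\nu,\tau,k}>0
\end{equation}
for all $n\ge2$ and $k\ge1$, and for all $\nu$ and $\tau$ as above.

\subsection{Setup II: the phase function and its inverse}

Set
\[
a:=\frac{\pi\nu}{2},\qquad \gamma:=\frac{1-4\nu^2}{8}.
\]
Write $J_\nu+\ir Y_\nu=M_\nu e^{\ir\theta_\nu}$ on $(0,+\infty)$, with $M_\nu>0$ and $\theta_\nu(0^+)=-\frac\pi2$. We use the shifted phase $\Theta:=\theta_\nu+\frac\pi2+a$, and often omit the index $\nu$. By \cite[\S10.18]{DLMF}, $\Theta$ is real-analytic, has a positive derivative, and satisfies
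\begin{equation}\label{eq:phase}
J_{\pm\nu}=M_\nu\sin(\Theta\mp a),\qquad
\Theta(x)=x+\frac\pi4-\frac\gamma x+O\left(x^{-3}\right)\quad\text{as }x\to+\infty.
\end{equation}
Let $X:=\Theta^{-1}:(a,+\infty)\to(0,+\infty)$. Then
\begin{equation}\label{eq:zeros}
c_{\nu,\tau,k}=X(v_k),\qquad v_k:=a+\pi(k-1+\tau).
\end{equation}
The remainders $f$ and $g$ are defined by
\[
\Theta(x)=x+\frac\pi4-f(x),\qquad X(v)=v-\frac\pi4+g(v).
\]

\subsection{The approach and earlier work}

The case $n=2$ of \eqref{eq:LS} goes back to Sturm. For orders greater than $\frac12$, Lorch and Szego \cite{LS} deduced from Nicholson's integral that $(-1)^{n-1}\Delta^nc_{\nu,\tau,k}>0$ for all $n\ge1$, and they proposed \eqref{eq:LS} as the counterpart for small orders. They also raised the question of sign-regularity for the zeros of Legendre polynomials. Muldoon \cite{Mu} proved \eqref{eq:LS} for $\frac13\le\nu<\frac12$ by passing to the equation $y''+x^{1/\nu-2}y=0$. Its coefficient ceases to have a completely monotone derivative when $\nu<\frac13$, and to our knowledge the conjecture has remained open for every such $\nu$. For analogues with derivatives in place of differences, see \cite{GLM}.

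We work with the phase function, as do Filonov, Levitin, Polterovich and Sher \cite{FLPS}. Instead of estimating zeros, they enclose the non-oscillatory phase between two truncations of its asymptotic expansion, uniformly in the order, and then invert the enclosure. Such bounds have since been used in work on P\'olya's conjecture \cite{FLPS26,Li}.

Bounds on the real axis do not control differences of high order, so we need an enclosure in the complex half-plane $\Re z>0$. There the Poisson formula takes the place of the Sturm comparison argument of \cite{FLPS}. The continuation of $\Theta$ and $X$ to a half-plane, with a remainder of definite sign, was obtained by Nemes \cite{Ne} in his proof of the Elbert--Laforgia conjecture on McMahon's expansion. Lemmas \ref{lem:encl} and \ref{lem:inv} overlap with his results; we prove them in full because we need some additional monotonicity properties.

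The new step is to continue $X$ further, up to the line on which its non-real singularities lie. The enclosure shows that a power of $J_\nu/J_{-\nu}$ maps a domain close to a strip conformally onto a disk. This gives a formula for the inverse Laplace transform of $g$, in which an oscillating term competes with a term coming from the branch point $v=a$. The latter vanishes at $\nu=\frac14$ and takes over shortly afterwards.

We state the results in \S\S\ref{subs:aux}--\ref{subs:mainII} and prove the main theorem in \S\ref{sec:proofs}. The explicit bounds for $J_0$ are derived in \S\ref{sec:zero}, and \S\ref{sec:concl} compares the results with earlier ones. Numerical values of elementary functions are listed in Appendix \ref{sec:num}.

\subsection{Definition and properties of the auxiliary density}\label{subs:aux}

The following lemma reduces the conjecture to a question about the sign of one function.

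\begin{lemma}\label{lem:dens}
There is a unique continuous function $m=m_\nu:[0,+\infty)\to\R$ with $|m(s)|\le\gamma e^{\pi s/4}$ and
\begin{equation}\label{eq:laplace}
g(v)=\int_0^\infty e^{-vs}m(s)\,\dr s\qquad\text{for }v>\frac\pi4.
\end{equation}
It satisfies $m(0)=\gamma$ and has the following properties.
\begin{enumerate}[{\normalfont(i)}]
\item If $m\ge0$, then $(-1)^nX^{(n)}>0$ on $(a,+\infty)$ for all $n\ge2$, and \eqref{eq:LS} holds for all $\tau$, $n\ge2$ and $k\ge1$.
\item Fix $\tau$, and let $m(s_0)\ne0$ for some $s_0\ge0$. If $k\to\infty$, $n\ge2$ and $n/k\to e^{\pi s_0}-1$, then $(-1)^n\Delta^nc_{\nu,\tau,k}$ eventually has the sign of $m(s_0)$.
\end{enumerate}
\end{lemma}

\subsection{Main results I: the critical order}

\begin{theorem}\label{thm:main}
There is a number $\nu_*$, with $\frac14<\nu_*\le0.255$, such that the following holds for every $\tau\in(0,1]$.
\begin{enumerate}[{\normalfont(i)}]
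\item If $\nu_*\le\nu<\frac12$, then \eqref{eq:LS} is true for all $n\ge2$ and $k\ge1$.
\item If $0\le\nu<\nu_*$, then for every sufficiently large $n$ the sequence $k\mapsto\Delta^nc_{\nu,\tau,k}$ takes both positive and negative values.
\end{enumerate}
\end{theorem}

\subsection{Main results II: order zero and Legendre polynomials}\label{subs:mainII}

For $J_0$ we can give an explicit counterexample, and explain why tables of zeros support the conjecture.

\begin{theorem}\label{thm:zero}
We have $(-1)^n\Delta^nj_{0,k}>0$ for all $k\ge1$ and $2\le n\le10^5k$. On the other hand,
\[
(-1)^n\Delta^nj_{0,1}<0\qquad\text{for }n=10^{16}.
\]
\end{theorem}

Let $\vartheta_{N,1}<\dots<\vartheta_{N,N}$ be the zeros in $(0,\pi)$ of the Jacobi polynomial $P_N^{(\alpha,\beta)}(\cos\vartheta)$, where $\alpha,\beta>-1$. For fixed $k$, the product $N\vartheta_{N,k}$ tends to the $k$th positive zero of $J_\alpha$ as $N\to\infty$ \cite[Theorem 8.1.2]{Sz}. Theorem \ref{thm:main}(ii) therefore gives

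\begin{corollary}
Let $|\alpha|<\nu_*$ and $\beta>-1$. For every sufficiently large $n$ and all $N\ge N_0(n,\alpha,\beta)$, the differences $\Delta^n\vartheta_{N,k}$ formed from the zeros in $\left(0,\frac\pi2\right)$ take both signs. This applies in particular to the Legendre polynomials.
\end{corollary}

\section{Proofs}\label{sec:proofs}

A dot denotes differentiation with respect to $\nu$. We use two classical facts.
\begin{enumerate}
\item[(F$_1$)] If $G$ is holomorphic with $\Re G\ge0$ in $\{\Re w>0\}$, and $M:=\limsup_{w\to+\infty}w|G(w)|$ is finite, then $G(w)=\int_\R(w-\ir y)^{-1}\dr\sigma(y)$ for a non-negative measure $\sigma$ of mass $M$ (Nevanlinna; see \cite[Chapter VI]{AG}). In particular, $\int_\R\Re G(x+\ir t)\,\dr t=\pi M$ for all $x>0$.
\item[(F$_2$)] If the Laplace transform of a non-negative function has a finite abscissa of convergence, then that real point is a singularity of the transform (Landau; see \cite[Chapter II, Theorem 5b]{Wi}).
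\end{enumerate}

\subsection{An enclosure for the phase in a half-plane}

\begin{lemma}\label{lem:encl}
The function $f$ extends holomorphically to $\{\Re z>0\}$, where
\begin{equation}\label{eq:f}
f(z)=\frac1\pi\int_\R\frac{V(y)}{z-\ir y}\,\dr y,\qquad \frac1\pi\int_\R V(y)\,\dr y=\gamma.
\end{equation}
Here $V$ is even, decreases from $\frac\pi4-a$ to $0$ on $(0,+\infty)$, and is decreasing in $\nu$. Consequently,
\begin{equation}\label{eq:encl}
\max\left\{a,\ \Re z+\frac\pi4-\frac{\gamma}{\Re z}\right\}<\Re\Theta(z)<\Re z+\frac\pi4,
\end{equation}
and
\begin{equation}\label{eq:fbounds}
|f(z)|\le\frac\gamma{\Re z},\qquad |f'(z)|\le\frac\gamma{(\Re z)^2},\qquad \Im f'(z)\ge0\quad\text{if }\Im z>0.
\end{equation}
For $\nu>0$ we also have
\begin{equation}\label{eq:fdot}
\Re\dot f(z)\le0,\qquad |\dot f(z)|\le\frac\nu{\Re z}.
\end{equation}
\end{lemma}

For $\nu=0$ and real $z$, \eqref{eq:encl} is the enclosure of \cite[Theorem 1.4]{FLPS}.

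\begin{proof}
Hankel's integrals \cite[\S6.12]{Wa} give $H^{(1,2)}_\nu(z)=\sqrt{2/(\pi z)}\,e^{\pm\ir(z-a-\pi/4)}A_\pm(z)$, where
\[
A_\pm(z)=\frac1{\Gamma\left(\nu+\frac12\right)}\int_0^\infty e^{-t}t^{\nu-1/2}\left(1\pm\frac{\ir t}{2z}\right)^{\nu-1/2}\dr t.
\]
For $\Re z>0$ the integrand, and hence the integral, lies in the open fourth quadrant for $A_+$ and in the open first quadrant for $A_-$. Thus $f=\frac1{2\ir}(\log A_--\log A_+)$ is holomorphic, and $0<\Re f<\frac\pi2$. By \cite[\S10.27]{DLMF}, the boundary values for $y>0$ satisfy
\[
e^{2\ir f(\ir y)}=e^{-2y}\left(\frac{\pi I_\nu(y)}{K_\nu(y)}+\sin2a+\ir\cos2a\right).
\]
The even function $V(y):=\Re f(\ir y)$ is therefore determined by
\begin{equation}\label{eq:V}
\cot2V(y)=\tan2a+\frac{\pi I_\nu(y)}{K_\nu(y)\cos2a}.
\end{equation}
Since $I_\nu/K_\nu$ increases from $0$ to $+\infty$, the function $V$ decreases from $\frac\pi4-a$ to $0$. The bounded harmonic function $\Re f$ is the Poisson integral of $V$. By monotone convergence and \eqref{eq:phase}, $\frac1\pi\int V=\lim_{x\to+\infty}xf(x)=\gamma$. As $f$ is real on the real axis, \eqref{eq:f} follows.

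This gives \eqref{eq:encl} and the first two bounds in \eqref{eq:fbounds}. A convolution of two even functions that decrease on $(0,+\infty)$ has the same property. Hence $\Im f'(x+\ir y)=-\partial_y\Re f(x+\ir y)\ge0$ for $y>0$.

Finally, let $\nu>0$. Using $K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$ and the Wronskian of $I_{\pm\nu}$, we rewrite \eqref{eq:V} as
\[
\tan2V=B\cot\pi\nu\cdot\frac{\tanh B}{B},\qquad
B:=\frac12\log\frac{I_{-\nu}(y)}{I_\nu(y)}=\frac{\sin\pi\nu}{\pi}\int_y^\infty\frac{\dr t}{tI_\nu(t)I_{-\nu}(t)}.
\]
The formula $I_\nu(t)I_{-\nu}(t)=\frac2\pi\int_0^{\pi/2}I_0(2t\cos\vartheta)\cos(2\nu\vartheta)\,\dr\vartheta$ \cite[(10.32.15)]{DLMF} shows that $I_\nu I_{-\nu}$ decreases in $\nu$, whereas $I_\nu I_{-\nu}/\cos\pi\nu$ increases. So $B$ increases and $B\cot\pi\nu$ decreases, and therefore $V$ decreases in $\nu$. Subtracting \eqref{eq:f} for two nearby orders and using $\dot\gamma=-\nu$, we obtain \eqref{eq:fdot}.
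\end{proof}

\subsection{Inverting the enclosure}

\begin{lemma}\label{lem:inv}
If $\Re v>\frac\pi4$, the equation $\Theta(z)=v$ has exactly one solution $z=X(v)$ with $\Re z>0$. It is holomorphic in $v$, and
\begin{equation}\label{eq:g}
g(v)=f(X(v))=\int_\R\frac{\dr\sigma(y)}{v-\frac\pi4-\ir y}
\end{equation}
for an even non-negative measure $\sigma$ of mass $\gamma$. The function
\[
u(t):=\Re g\left(\frac\pi2+\ir t\right)=\Re X\left(\frac\pi2+\ir t\right)-\frac\pi4
\]
is even, decreases to zero on $(0,+\infty)$, and satisfies
\begin{equation}\label{eq:u}
0<u\le\frac{4\gamma}\pi,\qquad \int_\R u\,\dr t=\pi\gamma,\qquad\int_\R|u'|\,\dr t\le\frac{8\gamma}\pi.
\end{equation}
\end{lemma}

\begin{proof}
With $w=v-\frac\pi4$, the equation reads $z-w-f(z)=0$. Since $\Re f>0$, all its solutions lie in the domain $\left\{\Re z>\frac12\Re w,\ |z-w|<R\right\}$, where $R>2\gamma/\Re w$. On the boundary of this domain, $z-w-tf(z)\ne0$ for all $t\in[0,1]$. By the argument principle there is exactly one solution, and it is simple. So $X$ is holomorphic, and (F$_1$) gives \eqref{eq:g}. The measure is even because $g$ is real on the real axis.

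The map $X$ is injective, commutes with conjugation, and increases on the real axis. Hence $\Im X(v)>0$ for $\Im v>0$. Since $X'=1/(1-f'(X))$, it follows from \eqref{eq:fbounds} that $u'(t)=-\Im X'\left(\frac\pi2+\ir t\right)\le0$ for $t>0$. The bounds \eqref{eq:u} now follow from \eqref{eq:g}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dens}}

By \eqref{eq:g}, the function $m(s):=e^{\pi s/4}\int\cos(sy)\,\dr\sigma(y)$ satisfies \eqref{eq:laplace}, the stated bound, and $m(0)=\gamma$. It is unique because the Laplace transform is injective. Whenever \eqref{eq:laplace} holds for all $v\ge v_k$, we get from \eqref{eq:zeros}
\begin{equation}\label{eq:diff}
(-1)^n\Delta^nc_{\nu,\tau,k}=\int_0^\infty e^{-v_ks}\left(1-e^{-\pi s}\right)^nm(s)\,\dr s,\qquad n\ge2.
\end{equation}
If $m\ge0$, then \eqref{eq:laplace} extends to all $v>a$ by (F$_2$), since $g$ is real-analytic there. As $m(0)>0$, this proves (i).

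For $k\ge2$, the right-hand side of \eqref{eq:diff} is a positive multiple of the mean of the bounded continuous function $e^{-\pi s/4}m(s)$, taken when $e^{-\pi s}$ has the beta distribution with parameters $\frac{v_k}\pi-\frac14$ and $n+1$. Under the assumptions of (ii), the mean of this distribution tends to $e^{-\pi s_0}$ and its variance tends to zero. This proves (ii).\qed

\subsection{Continuing the inverse phase}

For $\nu>0$ put $p:=\frac1{2\nu}$. On the slit strip $\Sigma:=\left\{0<\Re v<\frac\pi2\right\}\setminus(0,a]$ define
\[
\Z(v):=\left(\frac{\sin(v-a)}{\sin(v+a)}\right)^p\quad\text{if }\nu>0,\qquad
\Z(v):=\exp\left(-\frac\pi2\cot v\right)\quad\text{if }\nu=0.
\]
The fraction equals $\frac{\tan v-\tan a}{\tan v+\tan a}$. It maps $\Sigma$ conformally onto the unit disk $\mathbb D$ slit along $(-1,0]$, and we take the principal power. In both cases $|\Z|<1$ in $\Sigma$, $|\Z|=1$ on the two vertical sides, and $|\Z|\to1$ as $|\Im v|\to\infty$.

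To describe the boundary values, let
\[
Q(\beta):=\frac{\sin\nu\left(\beta+\frac\pi2\right)}{\sin\nu\left(\beta-\frac\pi2\right)},\qquad \lambda:=2\cos\pi\nu,\qquad h:=\frac12\log\lambda.
\]
For $\nu=0$ we understand $Q$ as the limit, and set $p=+\infty$. Direct substitution gives
\begin{align}
\Z\left(\tfrac\pi2+\ir t\right)&=e^{\ir\beta},&&\text{where }|\beta|<\tfrac\pi2\text{ and }Q(\beta)=-e^{2t}&&(t\in\R),\label{eq:right}\\
\Z(\ir T)&=e^{\ir\beta},&&\text{where }\tfrac\pi2<\beta<p\pi\text{ and }Q(\beta)=e^{2T}&&(T>0),\label{eq:left}
\end{align}
and
\begin{equation}\label{eq:rec}
Q(\beta+\pi)=\lambda-\frac1{Q(\beta)}.
\end{equation}

\begin{lemma}\label{lem:Psi}
There is an odd univalent function $\Psi=\Psi_\nu$ on $\mathbb D$, real on $(-1,1)$ and with $|\Re\Psi|<1$, such that the formula
\begin{equation}\label{eq:cont}
X(v)=\Psi(\Z(v)),\qquad v\in\Sigma,
\end{equation}
continues $X$ holomorphically to $\{\Re v>0\}\setminus(0,a]$. The function $\Psi$ is analytic at all points of the unit circle other than $\pm\ir$. For $\zeta\in\mathbb D$ with $\Im\zeta\ge0$,
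\begin{equation}\label{eq:Psilower}
\Im\left(\zeta\Psi'(\zeta)\right)\ge0,\qquad \Im\Psi(\zeta)\ge\frac{\Im\zeta}{1+|\zeta|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\Omega_+:=\left\{z:\Re z>0,\ \Re\Theta(z)<\frac\pi2\right\},\qquad\Omega:=\Omega_+\cup\ir\R\cup(-\Omega_+).
\]
By \eqref{eq:encl},
\begin{equation}\label{eq:strips}
\left\{|\Re z|<\tfrac\pi4\right\}\subset\Omega\subset\{|\Re z|<1\}.
\end{equation}
In particular, $\Omega$ is open. Set
\[
F:=\left(\frac{J_\nu}{J_{-\nu}}\right)^p\quad\text{if }\nu>0,\qquad F:=\exp\frac{\pi Y_0}{2J_0}\quad\text{if }\nu=0.
\]
All zeros of $J_{\pm\nu}$ are real \cite[\S15.25]{Wa}, and by \eqref{eq:phase} the smallest positive one is $X(\pi-a)$. Cut the plane along the real rays $|x|\ge X(\pi-a)$, which do not meet $\overline\Omega$. On the cut plane, $F(z)/z$ is even, holomorphic and non-vanishing, and we take it positive at the origin.

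By \eqref{eq:phase}, $|F|=|\Z\circ\Theta|$ on $\overline{\Omega_+}\setminus\{0\}$. We have $a<\Re\Theta<\frac\pi2$ both in $\Omega_+$ and on $\ir\R\setminus\{0\}$, so $|F|<1$ in $\Omega$. Moreover, $|F|=1$ on $\partial\Omega$, and Hankel's asymptotic expansions show that $|F(z)|\to1$ as $z\to\infty$ in $\Omega$. Thus $F$ maps each component of $\Omega$ properly onto $\mathbb D$. Since $F$ has just one zero, which is simple, $\Omega$ is connected and $F:\Omega\to\mathbb D$ is biholomorphic.

Let $\Psi:=F^{-1}$. Then \eqref{eq:cont} holds for $v\in\left(a,\frac\pi2\right)$ by \eqref{eq:phase}, and hence provides the continuation. As $\Z$ is locally biholomorphic near the line $\Re v=\frac\pi2$, the function $\Psi$ is analytic on the open right semicircle. Being odd, it is also analytic on the left one.

By \eqref{eq:right} and Lemma \ref{lem:inv}, the function $P(\beta):=\Re\Psi\left(e^{\ir\beta}\right)$ is even and decreases to $\frac\pi4$ on $\left(0,\frac\pi2\right)$. Since $P(\pi-\beta)=-P(\beta)$, the measure $-\dr P$ is non-negative on $(0,\pi)$ and has an atom of mass $\frac\pi2$ at $\frac\pi2$. For $n\ge1$, the $n$th Taylor coefficient of $\Psi$ is
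\[
\frac2\pi\int_0^\pi P(\beta)\cos n\beta\,\dr\beta=\frac2{\pi n}\int_0^\pi\sin n\beta\,(-\dr P(\beta)).
\]
Summing the series gives a representation of Robertson's type \cite{Ro},
\[
\zeta\Psi'(\zeta)=\frac2\pi\int_0^\pi\frac{\sin\beta}{\zeta+\zeta^{-1}-2\cos\beta}\,(-\dr P(\beta)).
\]
The kernel has non-negative imaginary part in the upper half-disk. Keeping only the atom, we get $\Im(\zeta\Psi')\ge\Im\frac\zeta{1+\zeta^2}\ge0$. Integration along a radius yields
\[
\Im\Psi(\zeta)\ge\Im\arctan\zeta=\frac12\operatorname{artanh}\frac{2\Im\zeta}{1+|\zeta|^2}\ge\frac{\Im\zeta}{1+|\zeta|^2}.\qedhere
\]
\end{proof}

\subsection{A formula for the density}

In this subsection either $\nu=0$ or $\frac14\le\nu<\frac12$. We first find the boundary values $U(T):=\Re g(\ir T)$ for $T>0$. Write the angle in \eqref{eq:left} as $\beta=\beta_0+j\pi$, with $|\beta_0|<\frac\pi2$ and $j\ge1$, and define $t$ by $Q(\beta_0)=-e^{-2t}$. Then \eqref{eq:rec} gives $T=T_j(t)$, where
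\[
T_j:=\frac12\log Q_j,\qquad Q_1(t):=\lambda+e^{2t},\qquad Q_{j+1}:=\lambda-\frac1{Q_j}.
\]
Since $\Psi$ is odd and $u$ is even, $\Re X(\ir T)=(-1)^j\left(\frac\pi4+u(t)\right)$. Hence
\begin{equation}\label{eq:U}
U(T_j(t))=\begin{cases}-u(t)&\text{if $j$ is odd},\\ \frac\pi2+u(t)&\text{if $j$ is even}.\end{cases}
\end{equation}
The case $j=1$ corresponds to $T>h^+$, where $x^+:=\max\{x,0\}$. As $0<T_1'<1$, the function $U$ is integrable. If $\nu\ge\frac14$, then $\beta<2\pi$, so the remaining interval $0<T<h^+$ corresponds to $j=2$.

On the upper side of the slit $0<v<a$ we have $\Z=re^{-\ir\epsilon}$, where
\[
r=r_\nu(v):=\left(\frac{\tan a-\tan v}{\tan a+\tan v}\right)^p,\qquad\epsilon:=(2-p)\pi\in[0,\pi).
\]
By \eqref{eq:Psilower},
\begin{equation}\label{eq:D}
D(v):=-\Im g(v+\ir0)=\Im\Psi\left(re^{\ir\epsilon}\right)\ge\frac{r\sin\epsilon}{1+r^2}\ge0.
\end{equation}

\begin{lemma}\label{lem:formula}
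If $\nu=0$ or $\frac14\le\nu<\frac12$, then $m=\mathcal L+\mathcal S$, where
\[
\mathcal L(s):=\frac2\pi\int_0^\infty U(T)\cos(sT)\,\dr T,\qquad
\mathcal S(s):=\frac2\pi\int_0^aD(v)\cosh(sv)\,\dr v.
\]
\end{lemma}

\begin{proof}
By the injectivity of the Laplace transform, it suffices to prove that for $x>\frac\pi4$,
\begin{equation}\label{eq:cauchy}
g(x)=\frac2\pi\int_0^\infty\frac{xU(T)}{x^2+T^2}\,\dr T+\frac2\pi\int_0^a\frac{xD(v)}{x^2-v^2}\,\dr v.
\end{equation}
For $\nu=0$ this is the Poisson formula for the bounded harmonic function $\Re g$.

For $\nu\ge\frac14$, apply the residue theorem to $2xg(v)/(v^2-x^2)$ in the rectangle $0<\Re v<R$, $|\Im v|<R$, slit along $(0,a]$ and indented at $0$ and $\pm\ir h^+$. Since $\Re\Psi$ is bounded, $|\Psi(\zeta)|\le C\log\frac2{1-|\zeta|}$. Also, since $p\ge1$,
\[
1-|\Z(v)|^2\ge\frac{\sin2a\,\sin(2\Re v)}{|\sin(v+a)|^2}.
\]
Thus $|g(v)|\le C\left(1+|v|+|\log\sin(2\Re v)|\right)$ in $\Sigma$, while $g$ is bounded for $\Re v\ge\frac\pi2$. The indentations and the three outer sides therefore contribute nothing in the limit. Pairing conjugate points on the imaginary axis and on the slit gives \eqref{eq:cauchy}.
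\end{proof}

We record three consequences. First, $D\ge0$, $U\le\frac\pi2+\frac1{2\pi}$ everywhere, and $U<0$ for $T>h^+$. Subtracting the identity $m(0)=\gamma$ and using $1-\cos sT\le\frac12s^2T^2$, we get
\begin{equation}\label{eq:small}
m(s)\ge\gamma-\frac{1+\pi^{-2}}6\,(h^+)^3s^2\ge\gamma-\frac3{16}(h^+)^3s^2.
\end{equation}

Second, let $\frac14\le\nu<\frac13$, so that $1<\lambda\le\sqrt2$ and $\frac5{72}<\gamma\le\frac3{32}$. Inserting \eqref{eq:U} and integrating by parts gives
\begin{equation}\label{eq:L}
\mathcal L(s)=\frac{\sin hs}s+\frac2\pi\int_\R u'(t)W(t)\,\dr t,\qquad W:=\frac{\sin(sT_1)-\sin(sT_2^+)}s.
\end{equation}
Hence, by \eqref{eq:u},
\begin{equation}\label{eq:osc}
|s\mathcal L(s)-\sin hs|\le\frac{32\gamma}{\pi^2}\le\frac3{\pi^2}<0.304.
\end{equation}

Third, $r_\nu(v)$ increases with $\nu$. For $0<v<\frac\pi8$ and $y:=\tan\left(\frac\pi8-v\right)$ we have $r_{1/4}=2y^2/(1-y)^2<1$, and therefore $(1-y)^2(1+r_{1/4}^2)\le1-2y+3y^2\le1$. It follows that
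\begin{equation}\label{eq:r}
r_\nu\ge\frac{r_\nu}{1+r_\nu^2}\ge2y^2\ge2\left(\frac\pi8-v\right)^2\qquad\text{for }\nu\ge\frac14.
\end{equation}
Together with \eqref{eq:D}, this gives
\begin{equation}\label{eq:S}
\mathcal S(s)\ge N(s)\sin\epsilon,\qquad N(s):=\frac2\pi\int_0^{\pi/8}\left(\frac\pi8-v\right)^2e^{sv}\,\dr v.
\end{equation}
The function $N$ is elementary and increasing; see Appendix \ref{sec:num}.

\subsection{Dependence on the order}

\begin{lemma}\label{lem:mono}
For each $s\ge16$, the function $\nu\mapsto m_\nu(s)$ is increasing on $\left[\frac14,0.255\right]$.
\end{lemma}

\begin{proof}
Let $\frac14\le\nu<\nu'\le0.255$. We use the numerical bounds \eqref{eq:const} throughout.

\emph{Step 1: the line $v=\frac\pi2+\ir t$.} Here $\Re X>\frac\pi4$, so \eqref{eq:fbounds} and \eqref{eq:fdot} give $|f'(X)|<0.152$ and $|\dot f(X)|<0.325$. Since $X'=1/(1-f'(X))$ and $\dot X=\dot f(X)X'$,
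\begin{equation}\label{eq:line}
|X'|<1.18,\qquad\Re X'>0.86,\qquad|\dot X|<0.39.
\end{equation}
Next, $\dot u=\Re\dot f(X)+\Re\bigl(\dot f(X)g'\bigr)$. By \eqref{eq:fdot}, we may apply (F$_1$) to $w\mapsto-\dot f\left(X\left(w+\frac\pi4\right)\right)$, which gives $\int|\Re\dot f(X)|\,\dr t\le\pi\nu$. By \eqref{eq:g}, $\int|g'|\,\dr t\le4\gamma\le\frac38$. Therefore
\begin{equation}\label{eq:udot}
\int_\R|\dot u|\,\dr t\le0.255\pi+0.325\cdot\frac38<0.93.
\end{equation}

\emph{Step 2: the term $\mathcal L$.} We have $|\dot T_1|\le|\dot\lambda|/(2\lambda)$. Where $T_2>0$, we have $|\dot T_2|\le\frac12|\dot\lambda|(1+\lambda^{-2})$ and $T_2'=T_1'/(Q_1Q_2)\le T_1'$. Hence
\[
|W_{\nu'}-W_\nu|\le5.05(\nu'-\nu),\qquad|W'|\le2T_1'.
\]
Since $\lambda\ge1$,
\begin{equation}\label{eq:T1}
T_1'(t)+T_1'(-t)\le1.
\end{equation}
Now write
\[
\int_\R\left(u_{\nu'}'W_{\nu'}-u_\nu'W_\nu\right)\dr t=\int_\R u_{\nu'}'\left(W_{\nu'}-W_\nu\right)\dr t-\int_\R\left(u_{\nu'}-u_\nu\right)W_\nu'\,\dr t.
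\]
We estimate the first integral on the right by \eqref{eq:u}, and the second by \eqref{eq:udot}, \eqref{eq:T1} and the evenness of $u$. Thus the last term in \eqref{eq:L} is Lipschitz in $\nu$, with constant at most
\[
\frac2\pi\left(5.05\cdot\frac3{4\pi}+0.93\right)<1.4.
\]

\emph{Step 3: two bounds for $\Psi$.} We claim that
\begin{equation}\label{eq:Psibounds}
|\dot\Psi(\zeta)|\le|\zeta|\quad\text{in }\mathbb D,\qquad
\Re\left(\zeta\Psi'(\zeta)\right)\ge\frac12\Re\zeta\quad\text{in }\mathbb D\cap\{\Re\zeta>0\}.
\end{equation}
By \eqref{eq:right}, for $|\beta|<\frac\pi2$,
\[
\Psi\left(e^{\ir\beta}\right)=X\left(\frac\pi2+\ir t\right),\qquad t=\frac12\log\frac{\sin\nu\left(\frac\pi2+\beta\right)}{\sin\nu\left(\frac\pi2-\beta\right)}.
\]
On $\left(0,\frac\pi2\right)$, the function $x\cot x$ is decreasing and $\cot x$ is convex. Hence, at fixed $\beta$,
\[
|\dot t|\le\frac{1-\pi\nu\cot\pi\nu}{2\nu}<0.44,\qquad\frac{\partial t}{\partial\beta}\ge\nu\cot a>0.6.
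\]
By \eqref{eq:line}, $|\dot\Psi|=|\dot X+\ir X'\dot t|<1$ on the right semicircle, and by oddness on the left one. The difference $\Psi_{\nu'}-\Psi_\nu$ has bounded real part, so it lies in the Hardy space $H^2$. Its boundary values are bounded by $\nu'-\nu$, and it vanishes at the origin. The Schwarz lemma now gives the first bound in \eqref{eq:Psibounds}.

For the second bound, use the variable $z=\Psi(\zeta)\in\Omega_+$. The Wronskian of $J_{\pm\nu}$ gives
\[
\zeta\Psi'(\zeta)=\frac{F(z)}{F'(z)}=\frac{\pi\nu}{\sin\pi\nu}\,zJ_\nu(z)J_{-\nu}(z)=O\left(e^{2|\Im z|}\right).
\]
The harmonic function $H:=\Re\left(F/F'-F/2\right)$ vanishes on $\ir\R$. The rest of $\partial\Omega_+$ lies on the curve $X\left(\frac\pi2+\ir\R\right)$, where
\[
H\ge\frac{\partial t}{\partial\beta}\,\Re X'-\frac12>0.6\cdot0.86-\frac12>0.
\]
By \eqref{eq:strips}, the harmonic function $H_1:=\cos\left(3\Re z-\frac32\right)\cosh(3\Im z)$ is positive on $\overline{\Omega_+}$ and outgrows $H$ at infinity. Applying the minimum principle to $H+\delta H_1$ and letting $\delta\to0^+$, we get $H\ge0$, as claimed.

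\emph{Step 4: the term $\mathcal S$.} Fix $v<a$, and differentiate \eqref{eq:D} with $\zeta=re^{\ir\epsilon}$. Using $\dot r>0$, $\dot\epsilon>24$, \eqref{eq:Psilower} and \eqref{eq:Psibounds}, we obtain
\[
\dot D=\dot\epsilon\,\Re(\zeta\Psi')+\frac{\dot r}r\,\Im(\zeta\Psi')+\Im\dot\Psi\ge r(12\cos\epsilon-1)\ge10r.
\]
The slit grows with $\nu$, and $D\ge0$. So \eqref{eq:r} yields $\mathcal S_{\nu'}(s)-\mathcal S_\nu(s)\ge10N(s)(\nu'-\nu)$.

Combining this with Step 2, we see that $m_{\nu'}(s)-m_\nu(s)$ is at least the integral over $[\nu,\nu']$ of
\[
10N(s)-1.4+\dot h\cos hs.
\]
If $16\le s\le27$, then $\frac\pi2<hs<\frac{3\pi}2$, so $\dot h\cos hs>0$, and also $10N(s)>1.5$. If $s\ge27$, then $10N(s)>25$, while $|\dot h|<1.63$. In both cases the integrand is positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal G$ be the set of $\nu\in\left[0,\frac12\right)$ for which $m_\nu\ge0$. By Lemma \ref{lem:dens}, $\nu\notin\mathcal G$ exactly when $(-1)^n\Delta^nj_{\nu,k}<0$ for some $n\ge2$ and some $k$. The zeros are continuous in $\nu$, so $\mathcal G$ is relatively closed. We now determine it.

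\begin{description}
\item[Case $0\le\nu<\frac14$.] If $\nu\in\mathcal G$, then $X''$ is positive and decreasing by Lemma \ref{lem:dens}(i). Since $X$ and $X'$ are positive, $X(v)\ge\frac12X''(a+1)(v-a)^2$ for $a<v<a+1$. But \eqref{eq:cont} gives $X(v)=O(\Z(v))=o\left((v-a)^2\right)$ as $v\to a^+$. Hence $\nu\notin\mathcal G$.

\item[Case $\nu=\frac14$.] Here $\epsilon=0$, so $\mathcal S=0$. By \eqref{eq:osc}, $m\left(\frac{3\pi}{2h}\right)<0$. Hence $\frac14\notin\mathcal G$.

\item[Case $\frac13\le\nu<\frac12$.] Here $h\le0$, and \eqref{eq:small} gives $m\ge\gamma$. Hence $\nu\in\mathcal G$.

\item[Case $\frac14<\nu<\frac13$.] Here $0<h<\frac14\log2<0.1733$. If $hs\le1$, then $m(s)>\frac5{72}-\frac3{16}h>0$ by \eqref{eq:small}. If $hs>1$ and $s\le16$, then $\sin hs\ge\sin(4\log2)>0.36$, and $m(s)>0$ by \eqref{eq:osc}. Thus
\begin{equation}\label{eq:16}
m(s)>0\qquad\text{for }0\le s\le16.
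\end{equation}
Suppose also that $\nu\ge0.255$, so that $\sin\epsilon>0.1228$. By \eqref{eq:osc} and \eqref{eq:S},
\[
s\,m(s)\ge0.1228\,sN(s)-\left(0.304+\min\left\{1,(0.1733s-\pi)^+\right\}\right).
\]
Both terms on the right are non-decreasing in $s$. Evaluating them at the endpoints of four intervals (Table \ref{tab:N}) shows that the difference is positive for all $s\ge16$. Hence $\left[0.255,\frac13\right)\subset\mathcal G$.
\end{description}

By \eqref{eq:16} and Lemma \ref{lem:mono}, if $\nu\in\mathcal G\cap\left(\frac14,0.255\right]$, then $[\nu,0.255]\subset\mathcal G$. Since $\mathcal G$ is relatively closed, we conclude that $\mathcal G=\left[\nu_*,\frac12\right)$ with $\frac14<\nu_*\le0.255$.

Part (i) of the theorem is now Lemma \ref{lem:dens}(i). If $\nu<\nu_*$, choose $s_0>0$ with $m(s_0)<0$. By Lemma \ref{lem:dens}(ii), $(-1)^n\Delta^nc_{\nu,\tau,k}$ is negative for large $n$ and $k=\left\lceil n/(e^{\pi s_0}-1)\right\rceil$. The same statement, applied at $s=0$, shows that it is positive for fixed $n\ge2$ and large $k$. This proves part (ii).\qed

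\section{The Bessel function of order zero}\label{sec:zero}

\subsection{Setup III}

Let $\nu=0$ and $\tau=1$, so that $\gamma=\frac18$, $\lambda=2$ and $v_k=\pi k$. By \eqref{eq:diff}, $(-1)^n\Delta^nj_{0,k}$ has the sign of the expectation $\mathbb E\,m(\xi)$, where the random variable $\xi>0$ has density proportional to $e^{-\pi ks}(1-e^{-\pi s})^n$. The beta integral gives $\mathbb Ee^{-\pi z\xi}=\prod_{l=k}^{k+n}\frac l{l+z}$, and hence
\begin{equation}\label{eq:moments}
\mathbb E\xi=\frac1\pi\sum_{l=k}^{k+n}\frac1l,\qquad\operatorname{Var}\xi=\frac1{\pi^2}\sum_{l=k}^{k+n}\frac1{l^2}<\frac16.
\end{equation}

Put $h_0:=+\infty$ and $h_j:=\frac12\log\frac{j+1}j$. By induction, $T_j$ maps $\R$ onto $(h_j,h_{j-1})$. The even values of $j$ in \eqref{eq:U} thus correspond to the set
\[
A:=(h_2,h_1)\cup(h_4,h_3)\cup\dots
\]
By Wallis's product, its measure is $|A|=\frac12\log\frac\pi2$, and $|A\cap(0,h_5)|=\frac12\log\frac{45\pi}{128}<0.05$.

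\subsection{Proof of Theorem \ref{thm:zero}}

Since $h^3=h_1^3<\frac1{24}$, inequality \eqref{eq:small} gives $m(s)\ge(16-s^2)/128$. If $n\le10^5k$, we split the first sum in \eqref{eq:moments} into blocks of length $k$ and obtain
\[
\pi\,\mathbb E\xi\le\sum_{l=1}^{10^5+1}\frac1l<12.1.
\]
Therefore $\mathbb E\xi^2<(12.1/\pi)^2+\frac16<16$, and $\mathbb E\,m(\xi)>0$. This is the first assertion.

For the second, let $11\le s\le13.5$, so that $h_1s<\frac{3\pi}2$. In Lemma \ref{lem:formula}, separate the constant $\frac\pi2$ in \eqref{eq:U} from the terms $\pm u$. We integrate the latter by parts on $T>h_1$, and bound them by $u(0)$ on $T<h_1$. By \eqref{eq:u},
\begin{align*}
s\,m(s)&\le s\int_A\cos(sT)\,\dr T+\frac2\pi\int_\R|u'|\,\dr t+\frac2\pi u(0)\int_0^{3\pi/2}|\cos x|\,\dr x\\
&\le(\sin h_1s-\sin h_2s)+(\sin h_3s-\sin h_4s)+0.05s+\frac5{\pi^2}.
\end{align*}
The function
\[
\sin h_2s-\sin h_1s=-2\cos\left(\frac s4\log3\right)\sin\left(\frac s4\log\frac43\right)
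\]
is positive and log-concave on $[11,13.5]$. It exceeds $1.39$ at both endpoints, and hence on the whole interval. Further,
\[
\sin h_3s-\sin h_4s=2\cos\left(\frac s4\log\frac53\right)\sin\left(\frac s4\log\frac{16}{15}\right)<2\cdot0.166\cdot0.218<0.08.
\]
Consequently $s\,m(s)<-1.39+0.08+0.68+0.51=-0.12$, so that
\[
m(s)<-0.008\qquad\text{for }11\le s\le13.5.
\]
For all $s\ge0$, Lemma \ref{lem:formula}, \eqref{eq:u} and \eqref{eq:T1} (which holds for any $\lambda\ge1$) give
\[
|m(s)|\le\frac2\pi\int_0^\infty|U|\,\dr T\le|A|+\frac{h_1}{\pi^2}+\frac18<0.4.
\]
Now take $k=1$ and $n=10^{16}$. Then $\mathbb P(\xi\le s)=(1-e^{-\pi s})^{n+1}$, and so
\[
\mathbb P\left(\xi\notin[11,13.5]\right)\le\exp\left(-ne^{-11\pi}\right)+(n+1)e^{-13.5\pi}<0.004.
\]
Hence $\mathbb E\,m(\xi)<-0.008\cdot0.996+0.4\cdot0.004<0$.\qed

\section{Comparison and conclusions}\label{sec:concl}

The table summarises the status of \eqref{eq:LS} as a statement about all $n\ge2$ and $k\ge1$. It does not depend on $\tau$.

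\begin{center}
\begin{tabular}{lll}
\toprule
Order & Previously & Theorem \ref{thm:main}\\
\midrule
$\frac13\le\nu<\frac12$ & true \cite{Mu} & true, by a different proof\\[2pt]
$\nu_*\le\nu<\frac13$ & open & true\\[2pt]
$0\le\nu<\nu_*$ & open & false\\
\bottomrule
\end{tabular}
\end{center}

Lemma \ref{lem:formula} explains both special orders. Muldoon's endpoint $\frac13$ is where the singularities $\pm\ir h$ of the inverse phase appear, and with them the oscillating term $s^{-1}\sin hs$. For most $\nu\in\left(\frac14,\frac13\right)$ this term is harmless, since the contribution of the slit grows exponentially. That contribution disappears at $\nu=\frac14$, which forces the threshold to lie slightly above $\frac14$.

We have characterised $\nu_*$ as the least order with $m_\nu\ge0$, but we have no closed form for it. Nor do we claim that $10^{16}$ is the first order at which \eqref{eq:LS} fails for $J_0$.

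\appendix
\section{Numerical data}\label{sec:num}

All the numbers below are values of elementary functions; no numerical evaluation of Bessel functions is used. With $x=\pi s/8$,
\[
N(s)=\frac4{\pi s^3}\left(e^x-1-x-\frac{x^2}2\right),\qquad N(16)>0.158,\qquad N(27)>2.59.
\]

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$s$ & $sN(s)$ & $0.1228\,sN(s)$ & $0.304+\min\{1,(0.1733s-\pi)^+\}$\\
\midrule
$[16,18]$ & $>2.528$ & $>0.310$ & $=0.304$\\
$[18,19.5]$ & $>4.485$ & $>0.550$ & $<0.542$\\
$[19.5,21]$ & $>6.95$ & $>0.853$ & $<0.802$\\
$[21,+\infty)$ & $>10.88$ & $>1.336$ & $\le1.304$\\
\bottomrule
\end{tabular}
\caption{The bounds used in the proof of Theorem \ref{thm:main}.\label{tab:N}}
\end{table}

For $\frac14\le\nu\le0.255$, each of the following quantities is monotone in $\nu$, so the bounds need only be checked at the endpoints:
\begin{equation}\label{eq:const}
\begin{gathered}
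0.165<h<0.1733,\qquad 0<-\dot h=\frac{|\dot\lambda|}{2\lambda}<1.623,\qquad\frac12|\dot\lambda|\left(1+\lambda^{-2}\right)<3.423,\\
\frac{1-\pi\nu\cot\pi\nu}{2\nu}<0.44,\qquad\nu\cot a>0.6,\qquad\dot\epsilon=\frac\pi{2\nu^2}>24,\qquad\cos\epsilon>0.99.
\end{gathered}
\end{equation}
In \S\ref{sec:zero} we used $h_1^3<0.04163$, $10^{16}e^{-11\pi}>9.8$ and $(10^{16}+1)e^{-13.5\pi}<0.00382$. The values of $\sin h_2s-\sin h_1s$ at $s=11$ and $s=13.5$ exceed $1.41$ and $1.393$, respectively.

\begin{thebibliography}{FLPS26}

\bibitem[AG]{AG} N. I. Akhiezer and I. M. Glazman, \emph{Theory of linear operators in Hilbert space}, Dover, New York, 1993.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[FLPS24]{FLPS} N. Filonov, M. Levitin, I. Polterovich, and D. A. Sher, \emph{Uniform enclosures for the phase and zeros of Bessel functions and their derivatives}, SIAM J. Math. Anal. \textbf{56} (2024); arXiv:2402.06956.

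\bibitem[FLPS26]{FLPS26} N. Filonov, M. Levitin, I. Polterovich, and D. A. Sher, \emph{P\'olya's conjecture for higher-dimensional Neumann balls}, arXiv:2607.29305 (2026).

\bibitem[GLM91]{GLM} L. Gori, A. Laforgia, and M. E. Muldoon, \emph{Higher monotonicity properties and inequalities for zeros of Bessel functions}, Proc. Amer. Math. Soc. \textbf{112} (1991), 513--520.

\bibitem[Li26]{Li} Y. Li, \emph{P\'olya's conjecture for the Neumann eigenvalues on Euclidean balls}, arXiv:2607.25958 (2026).

\bibitem[LS63]{LS} L. Lorch and P. Szego, \emph{Higher monotonicity properties of certain Sturm--Liouville functions}, Acta Math. \textbf{109} (1963), 55--73.

\bibitem[Mu77]{Mu} M. E. Muldoon, \emph{Higher monotonicity properties of certain Sturm--Liouville functions, V}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{77} (1977), 23--37.

\bibitem[Ne21]{Ne} G. Nemes, \emph{Proofs of two conjectures on the real zeros of the cylinder and Airy functions}, SIAM J. Math. Anal. \textbf{53} (2021), 4328--4349.

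\bibitem[Ro35]{Ro} M. S. Robertson, \emph{On the coefficients of a typically-real function}, Bull. Amer. Math. Soc. \textbf{41} (1935), 565--572.

\bibitem[Sz75]{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem[Wa44]{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[Wi41]{Wi} D. V. Widder, \emph{The Laplace transform}, Princeton University Press, 1941.

\end{thebibliography}
\end{document}
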